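\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Poi}{\operatorname{Poisson}}
\newcommand{\inv}{\operatorname{inv}}

\title{Counting Zeros in Fisher--Yates Tables with a Two-Sided Deck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be the contingency table labeling the parabolic double coset of a
random permutation. Diaconis and Simper state a Poisson limit theorem for the
number of zeros of $T$, arguing from a conditional limit theorem for
exponential families. We give an elementary proof by shuffling one deck of
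cards colored on both sides. The statement needs a correction: under its
hypothesis, the conclusion holds if and only if the expected number of zeros
tends to the proposed parameter, and this can fail. The proof covers every
case in which the conclusion is true. It also gives an explicit error bound,
allows unequal row sums, and locates the zeros.
\end{abstract}

\section{Introduction}

Take a deck of $n$ cards in $J$ colors, with $c_j$ cards of color $j$. Shuffle
it and deal $I$ hands. How many times does a hand miss a color? This is a
question about the double coset containing a random permutation. Diaconis and
Simper \cite{DS} study such questions for three families of double cosets and
give a theorem for each (numbering follows their arXiv version):
\begin{itemize}
\item For the Borel subgroup of $GL_n(\mathbb F_q)$, the label of the double
coset is a Mallows permutation. Their Theorem 3.5 is a central limit theorem
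for its inversions.

\item For the hyperoctahedral subgroup of $S_{2n}$, the label is an Ewens
partition. Their Theorem 4.4 is a cycle index formula for its parts.

\item For two Young subgroups of $S_n$, the label is the table $T$ in which
$T_{ij}$ counts the cards of color $j$ in hand $i$. Let $Z$ be the number of
zeros of $T$. For hands of equal size and $n\to\infty$, their Theorem 5.8
asserts
\begin{equation}\label{eq:claim}
b:=I\sum_{j=1}^J\Bigl(1-\frac{c_j}{n}\Bigr)^{n/I}\to\beta
\qquad\Longrightarrow\qquad \mathcal L(Z)\to\Poi(\beta).
\end{equation}
\end{itemize}
No main theorem is designated in \cite{DS}. We take it to be
\eqref{eq:claim}, which is presented there as a new limit theorem and draws on
the heaviest tools.

As printed, \eqref{eq:claim} is false, even with equal column sums and
$I,J\to\infty$; see Example \ref{ex:counter}. Theorem \ref{thm:main} proves
all of it that is true: when $b\to\beta$, the conclusion holds \emph{if and
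only if} $\E Z\to\beta$. This condition is automatic when
$I/\log(2J)\to\infty$.

The proof colors the backs of the cards as well as their faces. The faces
give $T$, and the backs give a table with independent rows. If the two tables
have nearly the same expected number of zeros, then they almost always have
their zeros in the same cells. The ingredients are the variance of a binomial,
the union bound and the Cauchy--Schwarz inequality. These replace both of the
limit theorems quoted in the original argument.

Section 2 fixes notation and reviews the literature. Section 3 treats the
zeros. Section 4 gives brief direct proofs of the other two theorems.

\section{Background}

This section describes the two random tables to be compared, and what is known
about comparing them.

\subsection{Dealing with and without replacement}

Let the hand sizes $r_1,\dots,r_I$ and the color counts $c_1,\dots,c_J$ be
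positive integers, each list summing to $n$. Put $x_j=c_j/n$. The law of $T$
is the \emph{Fisher--Yates distribution}
\[
\P(T=t)=\frac{\prod_i r_i!\,\prod_j c_j!}{n!\,\prod_{i,j}t_{ij}!}
\]
on tables with these margins. The formula shows that the transpose of $T$ is
again Fisher--Yates.

Let $T'$ be the table obtained when each card dealt has color $j$ with
probability $x_j$, independently of the others. Its rows are independent. The
chances that cell $(i,j)$ is zero in $T$ and in $T'$ are
\begin{equation}\label{eq:p}
p_{ij}=\prod_{s=0}^{r_i-1}\Bigl(1-\frac{c_j}{n-s}\Bigr)^{+}
\qquad\text{and}\qquad p'_{ij}=(1-x_j)^{r_i},
\end{equation}
where $y^+=\max(y,0)$. Thus $p_{ij}\le p'_{ij}$. Write
\[
b_i=\sum_j p'_{ij},\qquad b=\sum_i b_i,\qquad
\Delta=b-\E Z=\sum_{i,j}(p'_{ij}-p_{ij})\ge 0 .
\]
For equal row sums, $b$ is the quantity in \eqref{eq:claim} and $b_i=b/I$.

The total variation distance between two discrete laws is
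$\|\mu-\nu\|=1-\sum_k\min(\mu(k),\nu(k))$. It is the least chance of
disagreement in a coupling of $\mu$ and $\nu$.

\subsection{Earlier work}

The idea of comparing the zeros of $T$ with those of $T'$ is from \cite{DS}.
There, an occupancy theorem from Barbour, Holst and Janson \cite{BHJ} handles
$T'$, and a theorem of Holst \cite{Holst} is invoked to condition on the
column sums. Holst's setting is an exponential family of fixed dimension,
while here the number of column sums may grow.

Diaconis and Freedman \cite{DF} bound the distance between sampling with and
without replacement for a small part of the deck. DeSalvo \cite{DeSalvo}
(Theorem 6.14 and Remark 6.15) approximates blocks of a Fisher--Yates table,
and points out that the distance for the whole table is close to one. Single
entries are studied by Zhou \cite{Zhou}. Multiple edges in the equivalent
bipartite configuration model are studied in \cite{AHH}. We know of no other
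proof of \eqref{eq:claim}, and of no earlier correction.

Two classical ideas are used below. The first is to couple a sample of fixed
size to one of binomial size by adding or removing a few items. This is due to
H\'ajek \cite{Hajek}; the two-sided deck does it for all colors at once. The
second is to couple independent summands to Poisson variables one at a time,
as in Hodges and Le Cam \cite{HL}.

\section{Zeros and the Poisson distribution}

\subsection{Introduction}

A table and its transpose have the same number of zeros, but the formula for
$b$ treats rows and columns differently. This gives a counterexample to
\eqref{eq:claim}.

\begin{example}\label{ex:counter}
Take $I=m$ rows, each with sum $mJ$, and $J=\lceil e^m/m\rceil$ columns, each
with sum $m^2$. Let $b^{\mathrm t}$ be the value of $b$ for the transposed
table. As $m\to\infty$,
\[
b=mJ\Bigl(1-\frac1J\Bigr)^{mJ}\to1,\qquad
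b^{\mathrm t}=mJ\Bigl(1-\frac1m\Bigr)^{m^2}\to e^{-1/2}.
\]
Both tables have equal row sums, so \eqref{eq:claim} would give $Z$ two
different limit laws. Corollary \ref{cor:growth}, applied to the transpose,
shows that the true one is $\Poi(e^{-1/2})$.
\end{example}

The trouble is that $b$ is the expected number of zeros of $T'$, which need
not be close to that of $T$. The next theorem shows that this is the only
obstruction. Limits are taken along any sequence of margins with
$n\to\infty$.

\begin{theorem}\label{thm:main}
Suppose that all row sums equal $r=n/I$ and that $b\to\beta\in[0,\infty)$.
Then
\[
\mathcal L(Z)\to\Poi(\beta)\qquad\text{if and only if}\qquad \E Z\to\beta .
\]
\end{theorem}

The whole proof is in Section \ref{sec:deck}. Section \ref{sec:mean} shows how
to check the condition on the mean.

\subsection{A two-sided deck}\label{sec:deck}

Start with the deck having $c_j$ faces of color $j$. Draw $(N_1,\dots,N_J)$
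from the multinomial distribution with $n$ trials and probabilities $x_j$. For
each $j$, give back color $j$ to $\min(N_j,c_j)$ of the cards with face color
$j$. Color the remaining backs by any fixed rule so that $N_j$ backs have
color $j$. Then
\begin{equation}\label{eq:deck}
\text{exactly $(N_j-c_j)^+$ cards have back color $j$ and a different face
color.}
\end{equation}

Now shuffle, independently of $N$, and deal. The faces give the table $T$.
Given $N$, the backs form a uniformly random word with color counts $N$. So
each word with $k_j$ letters of color $j$ has probability $\prod_jx_j^{k_j}$.
The back colors are therefore independent, and they give the table $T'$.

\begin{lemma}\label{lem:cell}
If $r_i\ge2$, the chance that exactly one of $T_{ij}$ and $T'_{ij}$ is zero is
at most $3\sqrt{p'_{ij}(p'_{ij}-p_{ij})}$.
\end{lemma}

\begin{proof}
Write $p,p',r,c$ for $p_{ij},p'_{ij},r_i,c_j$. The chance in question is
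\[
p'-p+2\,\P(T_{ij}=0<T'_{ij}).
\]
The claim is clear if $p=0$. So assume $p>0$, that is, $r\le n-c$, and put
$\delta=\dfrac{r^2c}{n(n-c)}$.

The event $T_{ij}=0$ is independent of $N$. Given this event and $N$, hand $i$
is a uniform $r$-subset of the $n-c$ cards whose face color is not $j$. By
\eqref{eq:deck}, it contains a back of color $j$ with probability at most
$r(N_j-c)^+/(n-c)$. Since $N_j$ is binomial with mean $c$, we have
$2\E(N_j-c)^+=\E|N_j-c|\le\sqrt{c(n-c)/n}$. Hence
\[
2\,\P(T_{ij}=0<T'_{ij})\le p\sqrt\delta .
\]
On the other hand, \eqref{eq:p} and $r\ge2$ give
\begin{equation}\label{eq:ratio}
\frac{p'}{p}=\prod_{s=0}^{r-1}\Bigl(1+\frac{cs}{n(n-c-s)}\Bigr)
\ge1+\binom r2\frac{c}{n(n-c)}\ge1+\frac\delta4 .
\end{equation}
Thus $p\sqrt\delta\le2\sqrt{p(p'-p)}$. Finally, both $p'-p$ and
$\sqrt{p(p'-p)}$ are at most $\sqrt{p'(p'-p)}$.
\end{proof}

Let $\Pi_{ij}$ be independent Poisson variables with means $p'_{ij}$.

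\begin{lemma}\label{lem:row}
For each $i$, the laws of the vectors $(\mathbf 1\{T'_{ij}=0\})_j$ and
$(\Pi_{ij})_j$ are at distance at most $b_i^2$.
\end{lemma}

\begin{proof}
For $j\ne l$, we have
$\P(T'_{ij}=T'_{il}=0)=(1-x_j-x_l)^{r_i}\le p'_{ij}p'_{il}$. By the union
bound, the first vector equals $0$ with probability at least $1-b_i$, and
equals the $j$th unit vector with probability at least $p'_{ij}(1-b_i)$. The
second vector satisfies the same two bounds, because $e^{-b_i}\ge1-b_i$. So
the two laws share mass at least $(1-b_i)+b_i(1-b_i)=1-b_i^2$.
\end{proof}

\begin{proposition}\label{prop:bound}
For any margins with all $r_i\ge2$,
\[
\|\mathcal L(Z)-\Poi(b)\|\le3\sqrt{b\Delta}+\sum_ib_i^2 .
\]
\end{proposition}

\begin{proof}
Sum Lemma \ref{lem:cell} over the cells and apply Cauchy--Schwarz. This shows
that $T$ and $T'$ have the same zero cells except with probability at most
$3\sqrt{b\Delta}$. The rows of $T'$ are independent, so they can be coupled
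separately to the rows of $\Pi$. By Lemma \ref{lem:row} this costs at most
$\sum_ib_i^2$. Finally, $\sum_{i,j}\Pi_{ij}$ is $\Poi(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mathcal L(Z)\to\Poi(\beta)$, Fatou's lemma gives $\liminf\E Z\ge\beta$.
Since $\E Z\le b$, it follows that $\E Z\to\beta$.

Conversely, let $\E Z\to\beta$, so that $\Delta\to0$. If $\beta=0$, Markov's
inequality finishes the proof. If $\beta>0$, then eventually $r\ge2$, because
$r=1$ gives $b=n(J-1)$, which is either $0$ or at least $n$. In
\eqref{eq:ratio} we have $\delta\ge r^2/n^2=1/I^2$. Summing over cells gives
$\Delta\ge\E Z/(4I^2)$, and so $I\to\infty$. The bound
$3\sqrt{b\Delta}+b^2/I$ of Proposition \ref{prop:bound} therefore tends to
zero.
\end{proof}

\subsection{The expected number of zeros}\label{sec:mean}

Formula \eqref{eq:p} gives $\E Z$ exactly. The following estimate usually
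makes that computation unnecessary.

\begin{lemma}\label{lem:mean}
If $R=\max_ir_i\le n/2$, then
$\Delta\le\dfrac Rn\bigl(1+4b\log(IJ)\bigr)$.
\end{lemma}

\begin{proof}
If $J=1$ then $\Delta=0$. Let $J\ge2$, and put $w_{ij}=(1-x_j)^{r_i-1}$ and
$W=\sum_{i,j}w_{ij}$. Factor $s$ of the product in \eqref{eq:p} lies in
$[0,1-x_j]$. It falls short of $1-x_j$ by at most $x_js/(n-s)\le2x_js/n$.
Changing one factor at a time gives
\[
p'_{ij}-p_{ij}\le\frac{r_i}{n}\,(r_i-1)x_j\,w_{ij}
\le\frac Rn\,w_{ij}\log\frac1{w_{ij}} .
\]
By concavity of the logarithm,
\[
\Delta\le\frac Rn\,W\log\frac{IJ}{W}\le\frac Rn\bigl(1+W\log(IJ)\bigr).
\]
Fix a column with the largest sum. It has the smallest $w_{ij}$ in each row,
so it contributes at most half of $W$. Every other column has $x_j\le1/2$, and
hence $w_{ij}\le2p'_{ij}$. Thus $W\le4b$.
\end{proof}

For equal row sums $R/n=1/I$, and Theorem \ref{thm:main} gives

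\begin{corollary}\label{cor:growth}
The implication \eqref{eq:claim} holds whenever $I/\log(2J)\to\infty$.
\end{corollary}

\subsection{Remarks and further questions}

\begin{enumerate}
\item For equal column sums and $\beta>0$, the condition of Corollary
\ref{cor:growth} is also necessary. Indeed, all cells then share the values
$x,p',\delta$, and
\[
\delta=\frac1I\cdot\frac{rx}{1-x}\ge\frac1I\log\frac1{p'}
=\frac1I\log\frac{IJ}{b}.
\]
If $\E Z\to\beta$, then $\delta\to0$ by \eqref{eq:ratio}, and $I\to\infty$ as
shown above. So $\log(2J)/I\to0$.

\item In Example \ref{ex:counter}, Lemma \ref{lem:row} shows that the number
of zeros of $T'$ does tend to $\Poi(1)$. So it is the conditioning step of
\cite{DS} that fails there.

\item On numerical evidence, \cite{DS} suggests that the row sums may be
allowed to vary. By Proposition \ref{prop:bound} and Lemma \ref{lem:mean}, the
limit is $\Poi(\beta)$ for any row sums $r_i\ge2$ such that
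\[
b\to\beta,\qquad\max_ib_i\to0,\qquad\frac Rn\log(2IJ)\to0 .
\]

\item The first question in Section 5.3 of \cite{DS} asks where the zeros are.
The proof of Proposition \ref{prop:bound} shows that the whole array
$(\mathbf 1\{T_{ij}=0\})$ is within $3\sqrt{b\Delta}+\sum_ib_i^2$ of the
independent array $(\Pi_{ij})$. This answers the question whenever the
conclusion of \eqref{eq:claim} holds.

\item When $\Delta$ stays away from zero for both $T$ and its transpose, the
argument does not identify the limit. Is $\Poi(\E Z)$ a good approximation for
arbitrary margins, provided $\E Z$ is bounded and $\max p_{ij}\to0$? We do not
prove this here.
\end{enumerate}

\section{The Mallows and Ewens examples}

This section proves the other two theorems of \cite{DS}, without Rodrigues's
generating function and without symmetric functions. The ingredients are
standard and no novelty is claimed for them.

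\subsection{Inversions}

Fix $q>1$. Choose $\omega\in S_n$ with probability proportional to
$q^{\inv(\omega)}$, where $\inv$ counts inversions. The use of independent
geometric variables to build such permutations appears in Gnedin and Olshanski
\cite{GO}.

\begin{theorem}[Theorem 3.5 of \cite{DS}]
The distribution function of
\[
\frac{\inv(\omega)-\binom n2+(n-1)/(q-1)}{\sqrt{(n-1)q}/(q-1)}
\]
converges uniformly to the standard normal distribution function.
\end{theorem}

\begin{proof}
Let $d_j=\#\{i<j:\omega_i<\omega_j\}$. The map $\omega\mapsto(d_2,\dots,d_n)$
is a bijection onto $\prod_j\{0,\dots,j-1\}$, and
$\sum_jd_j=\binom n2-\inv(\omega)$. So the $d_j$ are independent, with
$\P(d_j=a)$ proportional to $q^{-a}$. We may therefore take
$d_j=G_j\bmod j$, where the $G_j$ are independent and
$\P(G_j=a)=(1-1/q)q^{-a}$ for $a\ge0$. Then
\[
\E\Bigl|\sum_{j=2}^n(G_j-d_j)\Bigr|
\le\sum_{j\ge2}\E\bigl[G_2\mathbf 1\{G_2\ge j\}\bigr]\le\E G_2^2<\infty .
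\]
The $G_j$ have mean $1/(q-1)$ and variance $q/(q-1)^2$, so the central limit
theorem for identically distributed summands gives the limit. Convergence is
uniform because the limit is continuous.
\end{proof}

\subsection{The cycle index}

Choose $\sigma\in S_{2n}$ uniformly. For $1\le i\le n$, draw a red edge
$\{2i-1,2i\}$ and a blue edge $\{\sigma(2i-1),\sigma(2i)\}$. Let $a_k$ count
the resulting cycles of length $2k$. Put $f_n=\E\prod_ky_k^{a_k}$ and $f_0=1$.

\begin{theorem}[Theorem 4.4 of \cite{DS}]
As formal power series,
\[
\sum_{n\ge0}\binom{2n}{n}\frac{t^n}{4^n}f_n
=\exp\Bigl(\sum_{k\ge1}\frac{y_kt^k}{2k}\Bigr).
\]
\end{theorem}

\begin{proof}
The blue edges form a uniform choice among the $(2n)!/(2^nn!)$ perfect
matchings. There are $2^{k-1}(k-1)!$ ways to join $k$ given red edges into one
cycle: orient the first in a fixed way, then order and orient the others. So,
when $\sum_kka_k=n$, the number of matchings with cycle counts $(a_k)$ is
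\[
\frac{n!}{\prod_k(k!)^{a_k}a_k!}\prod_k\bigl(2^{k-1}(k-1)!\bigr)^{a_k}
=\frac{2^nn!}{\prod_k(2k)^{a_k}a_k!}.
\]
Hence $t^n\prod_ky_k^{a_k}$ has coefficient $1/\prod_k\bigl((2k)^{a_k}a_k!\bigr)$
on both sides.
\end{proof}

\end{document}
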